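\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[Spin-adapted unitary product states]%
{Spin-adapted unitary product states\\and their optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Spin-adapted single excitations and paired double excitations preserve
the space of real $N$-electron states of total spin $S$ in $n$
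orbitals. Burton, Marti-Dafcik, Tew and Wales postulated that $D-1$
such gates carry any state to any other, where $D$ is the dimension.
We prove that $(1+o(1))D$ gates suffice as $n\to\infty$, uniformly in
$N$, provided that the spin polarization stays away from one. Likewise
$(1+o(1))\binom D2$ gates produce any rotation of the space. The
circuits are exact and use no auxiliary orbitals, and both leading
constants are best possible.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Unitary product states grew out of the unitary coupled cluster method
of quantum chemistry. They are obtained by applying a sequence of
exponentials of simple fermionic operators to a reference vector. A
particularly economical choice of factors is
\begin{equation}\label{e:gates}
  \exp\theta(E_{pq}-E_{qp}), \qquad
  \exp\tfrac{\theta}{2}(E_{pq}^2-E_{qp}^2) \qquad (\theta\in\R),
\end{equation}
where $E_{pq}$ moves an electron from orbital $q$ to orbital $p$
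without changing its spin. The first gate rotates two orbitals and the
second exchanges an electron pair between them. These gates underlie
the ans\"atze of \cite{AWGP,BMTW,Burton}; see also \cite{LHHW}. Each
of them conserves the electron number $N$, the total spin $S$ and its
projection, and so acts on the real vector space $W$ of states with
given values of these quantities. Let $D=\dim W$.

Unless the electrons or the holes are fully polarized, the gates
\eqref{e:gates} generate $\SO(W)$. Numerical evidence for universality
was given by Anselmetti, Wierichs, Gogolin and Parrish \cite{AWGP},
and a commutator argument by Burton, Marti-Dafcik, Tew and Wales
\cite{BMTW}. For the Lie algebra on a sector of fixed spin, see the
recent work of Liu and Li \cite{LL}. Knowing the Lie algebra does not
tell us how many gates are needed. Let $M(W)$ be the least number that
always suffices to carry one unit vector of $W$ to another. A
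dimension count gives $M(W)\ge D-1$, and it is postulated in
\cite{BMTW} that
\begin{equation}\label{e:postulate}
  M(W) \le D-1 .
\end{equation}
Computations on small molecules support this. For instance, in a
sector with $D=175$, an essentially exact ground state is reached in
\cite{AWGP} with $180$ parameters.

Exact parametrizations without redundant parameters are known if one
allows excitations of unbounded rank \cite{ECS}, or other gates of
growing complexity \cite{Gard}. There are also general circuits for
preparing spin eigenfunctions \cite{BF,SHJ}, which are not confined to
the gates \eqref{e:gates}. For those gates we know of no earlier proof
even of the bound $M(W)=O(D)$. The difficulty is that one gate moves a
great many amplitudes at once, so that gates have to be spent on
isolating the amplitude that one wants to change.

We show that this expense can be made negligible. Write
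$N_*=\min(N,2n-N)$, where $n$ is the number of orbitals. If $N_*>0$
and the polarization $2S/N_*$ is bounded away from $1$, then
\begin{equation}\label{e:main}
  D-1 \le M(W) \le \bigl(1+O(n^{-1/10})\bigr)D .
\end{equation}
For any fixed $S$, this covers every sector that is not fully
polarized. Thus \eqref{e:postulate} holds to leading order. We do not
prove that the error term can be removed. If the dimension in the
postulate is instead taken to be the number of Slater determinants,
then \eqref{e:main} proves it outright for large $n$.

In more detail, we establish the following.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Theorem~\ref{t:plane} expresses any rotation in the plane of two
  configuration state functions as a product of $O(N^3)$ gates. Hence
  $M(W)=O(N^3D)$ in every sector that is not fully polarized.
\item Theorem~\ref{t:dilute} gives the relative error $O(N^4/\sqrt n)$
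  for few electrons in many orbitals.
\item Theorem~\ref{t:dense} gives the relative error $O(1/N_*)$ when
  the polarization is bounded away from $1$. At half filling this is
  $O(1/n)$.
\item Theorem~\ref{t:main} combines these to prove \eqref{e:main},
  along with the matching bound $(1+o(1))\binom D2$ for arbitrary
  elements of $\SO(W)$. The statement about determinants is
  Corollary~\ref{c:det}.
\end{enumerate}
Several older ideas enter the proofs. Controlled gates are built from
commutators, as in \cite{Barrington,Barenco}, and the synthesis of
operators is reduced to that of vectors, as in \cite{Knill}. Sharing
an expensive circuit on a few variables among many blocks goes back to
Lupanov's work on Boolean circuits \cite{Lupanov}. Two counting
estimates are deferred to Appendix~\ref{a:count}.

\section{Some spin-adapted operators}\label{s:setup}\noindent
We begin with notation and standard facts; see \cite{Howe,Paldus}. All
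vector spaces are real.

\subsection{Terminology}
Elements of $[n]:=\{1,\dots,n\}$ are called \emph{orbitals}. The Fock
space $\F_n$ is the exterior algebra on generators $x_{p\uparrow}$,
$x_{p\downarrow}$ ($p\in[n]$), with orthonormal monomials. Let
$c^*_{p\alpha}$ be left multiplication by $x_{p\alpha}$ and
$c_{p\alpha}$ its transpose. The operators $E_{pq}:=\sum_\alpha
c^*_{p\alpha}c_{q\alpha}$ define an action of $\gl_n$. For $p\ne q$
set
\[
\kappa_{pq}:=E_{pq}-E_{qp},\qquad
\tau_{pq}:=\tfrac12(E_{pq}^2-E_{qp}^2).
\]
A \emph{gate} is an operator $\exp\theta\kappa_{pq}$ or
$\exp\theta\tau_{pq}$. A \emph{circuit on $Z\subseteq[n]$} is a
product of gates with $p,q\in Z$, and its \emph{length} is the number
of factors. The gates $\exp\theta\kappa_{pq}$ are the coordinate plane
rotations in the natural action of $\SO(n)$ on $\F_n$.

We use two elementary facts repeatedly. If $k\ge2$, then a unit vector
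of $\R^k$ can be sent to a given coordinate vector by $k-1$ coordinate
plane rotations. Every element of $\SO(k)$ is a product of $\binom k2$
such rotations.

\subsection{Sectors}
For $n\ge a\ge b\ge0$, the \emph{sector} $W=W_n(a,b)$ consists of the
vectors of degree $a$ in the $x_{p\uparrow}$ and degree $b$ in the
$x_{p\downarrow}$ that are killed by $\sum_p
c^*_{p\uparrow}c_{p\downarrow}$. It has $N=a+b$ electrons and total
spin $S=(a-b)/2$. (Other spin projections give isomorphic modules.) It
is the simple $\gl_n$-module of highest weight
$(2^b,1^{a-b},0^{n-a})$, and its dimension is
\begin{equation}\label{e:dim}
D=\frac{a-b+1}{n+1}\binom{n+1}{a+1}\binom{n+1}{b}.
\end{equation}
Let $\Delta:=\binom na\binom nb$ be the number of monomials, or Slater
determinants, of this bidegree. From \eqref{e:dim} we get
\begin{equation}\label{e:ratio}
\frac1{b+1}\le\frac D\Delta=1-\frac{b(n-a)}{(a+1)(n-b+1)}.
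\end{equation}
The sector is \emph{interior} if $b\ge1$ and $a\le n-1$. In the other
sectors either no orbital is doubly occupied or no orbital is empty,
so every $\tau_{pq}$ acts as zero.

The \emph{length} $\ell(g)$ of $g\in\SO(W)$ is the least length of a
circuit that restricts to $g$. Set $M^*(W):=\sup_g\ell(g)$, and define
$M(W)$ as in the introduction. Circuits of length $m$ form finitely
many smooth $m$-parameter families. By Sard's theorem,
\begin{equation}\label{e:lower}
M(W)\ge D-1,\qquad M^*(W)\ge\tbinom D2 .
\end{equation}

The particle--hole transformation $c^*_{p\uparrow}\mapsto
c_{p\downarrow}$, $c^*_{p\downarrow}\mapsto-c_{p\uparrow}$ identifies
$W_n(a,b)$ isometrically with $W_n(n-b,n-a)$. It fixes $\kappa_{pq}$
and negates $\tau_{pq}$. So it preserves $M$, $M^*$ and $S$, while
replacing $N$ by $2n-N$.

\subsection{Types}
For $Z\subseteq[n]$, let $\A_Z$ be the unital algebra generated by the
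$E_{pq}$ with $p,q\in Z$. It contains all circuits on $Z$, and the
algebras of disjoint sets commute. By skew Howe duality, $\F_n$ is an
orthogonal sum of simple $\A_Z$-modules, each isometrically isomorphic
to a sector $W_Z(a',b')$ formed from the orbitals in $Z$. In
particular, a circuit on $Z$ is determined by its action on those
sectors. A vector has \emph{type $(a',b')$ on $Z$} if it lies in the
corresponding isotypic component. Equivalently, $Z$ carries $a'+b'$
electrons of total spin $(a'-b')/2$. Empty and doubly occupied
orbitals contribute nothing to the spin.

\subsection{Configuration state functions}\label{ss:csf}
The unit vectors of $W$ having a definite type $(a_j,b_j)$ on $[j]$
for every $j$ form, up to sign, an orthonormal basis. This is the
Gelfand--Tsetlin basis, and its members are the \emph{configuration
state functions} (CSFs). Their signs will not matter. They correspond
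bijectively to the chains $(a_j,b_j)_{0\le j\le n}$ from $(0,0)$ to
$(a,b)$ in which $a_j\ge b_j$ and each coordinate grows by $0$ or $1$
at each step. Cutting the chains at $j=k$ gives an orthogonal
decomposition
\begin{equation}\label{e:branch}
W=\textstyle\bigoplus_\lambda W_k(\lambda)\otimes\R^{\T_\lambda}.
\end{equation}
Here $\T_\lambda$ is the set of tails $(a_j,b_j)_{j\ge k}$ starting at
$\lambda$, the algebra $\A_{[k]}$ acts on the first factors, and the
CSFs of $W$ are the $x\otimes t$ with $x$ a CSF of $W_k(\lambda)$ and
$t\in\T_\lambda$.

Each CSF has a \emph{configuration} $\nu\in\{0,1,2\}^n$, where $\nu_p$
is the eigenvalue of $E_{pp}$. A configuration that occurs in $W$ has
sum $N$ and at least $a-b$ entries equal to $1$. If it has exactly
$a-b$ such entries, then it is a permutation of
$(2^b,1^{a-b},0^{n-a})$ and belongs to a single CSF, namely the
monomial in which all unpaired electrons have spin up. We call these
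CSFs \emph{extremal}. The gate $\exp\frac\pi2\kappa_{pq}$ interchanges
$\nu_p$ and $\nu_q$.

\section{Controlled rotations}\label{s:control}\noindent
Fix distinct orbitals $p,q$. The sector $W_{\{p,q\}}(1,1)$ has the
orthonormal basis
\[
d_p=x_{p\uparrow}x_{p\downarrow},\qquad
d_q=x_{q\uparrow}x_{q\downarrow},\qquad
s=(x_{p\uparrow}x_{q\downarrow}+x_{q\uparrow}x_{p\downarrow})/\sqrt2 .
\]
Let $G_{pq}\cong\SO(3)$ be the group of operators on $\F_n$ that act
by one and the same rotation on all copies of this sector, and as the
identity on the other types on $\{p,q\}$.

\begin{lem}\label{l:so3}
Every element of $G_{pq}$ is a circuit on $\{p,q\}$ of length at
most~$5$.
\end{lem}

\begin{proof}
The operator $\tau_{pq}$ vanishes on the other types, kills $s$, and
sends $d_q\mapsto d_p\mapsto-d_q$. So the gates $\exp\theta\tau_{pq}$
are the rotations in $G_{pq}$ about $s$. With $v=(d_p-d_q)/\sqrt2$ we
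have $\kappa_{pq}s=2v$ and $\kappa_{pq}v=-2s$. Conjugating by
$\exp\frac\pi4\kappa_{pq}$ therefore gives the rotations about $v$.
Since $v\perp s$, the claim follows from Euler's decomposition.
\end{proof}

Let $C$ be a set of conditions $\nu_r=i_r$ on distinct orbitals
$r\notin\{p,q\}$. For $R\in G_{pq}$, let $\Lambda_C(R)$ be the
operator on $\F_n$ that acts as $R$ on the configurations satisfying
$C$ and as the identity on the others.

\begin{lem}\label{l:control}
If $C$ has at most $m$ conditions, where $m\ge1$, then $\Lambda_C(R)$
is a circuit of length $O(m^2)$.
\end{lem}

\begin{proof}
Let $X(\theta)\in G_{pq}$ be the rotation about $d_q$ through
$\theta$. The gate $\sigma_{pr}:=\exp\pi\tau_{pr}$ acts as $-1$ if
$\{\nu_p,\nu_r\}=\{0,2\}$ and as $1$ otherwise. It preserves types on
$\{p,q\}$. On type $(1,1)$, in the basis $d_p,d_q,s$, it acts as
\[
\diag(-1,1,1),\qquad \diag(1,1,1),\qquad \diag(1,-1,1)
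\]
for $\nu_r=0,1,2$ respectively. The first matrix conjugates
$X(\theta)$ to $X(-\theta)$, and the others commute with it. Hence
\[
X(\theta)\,\sigma_{pr}\,X(-\theta)\,\sigma_{pr}
=\Lambda_{\nu_r=0}(X(2\theta)).
\]
Using $\sigma_{qr}$ instead gives $\Lambda_{\nu_r=2}(X(2\theta))$.
Every $R$ is conjugate in $G_{pq}$ to some $X(2\theta)$, and
\[
\Lambda_{\nu_r=1}(R)=R\,\Lambda_{\nu_r=0}(R^{-1})\,
\Lambda_{\nu_r=2}(R^{-1}).
\]
Together with Lemma~\ref{l:so3}, this settles the case $m=1$.

As $X(2\theta)=X(\theta)\sigma_{pq}X(-\theta)\sigma_{pq}$, every $R$
is a commutator of two elements $R_1,R_2\in G_{pq}$. If $C=C_1\sqcup
C_2$, then $\Lambda_C(R)$ is the commutator of $\Lambda_{C_1}(R_1)$
and $\Lambda_{C_2}(R_2)$. So doubling $m$ multiplies the length by at
most $4$.
\end{proof}

Now let $I$ be a set of $m\ge2$ orbitals, labeled $1,\dots,m$ for the
moment. The sector $W_I(m-1,1)$ has highest weight $(2,1,\dots,1,0)$.
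We may therefore identify it with the traceless $m\times m$ matrices,
with the trace inner product, so that $E_{pq}$ ($p\ne q$) acts by
commutator with the matrix unit $e_{pq}$. The vector $e_{pq}$ is
extremal, with $\nu_p=2$ and $\nu_q=0$. The diagonal matrices have
configuration $(1,\dots,1)$. Let $h$ be the unit vector in the
direction of $\diag(1,\dots,1,1-m)$.

\begin{lem}\label{l:adjoint}
In the sector $W_I(m-1,1)$:
\begin{enumerate}
\item Let $V$ be the $8$-dimensional space of traceless matrices
  supported on three given indices. Every element of $\SO(V)$,
  extended by the identity on $V^\perp$, has length $O(1)$.
\item Some circuit on $I$ of length $O(m)$ fixes $e_{m-1,m}$ and sends
  $h$ to $e_{m,m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $h_{pq}=e_{pp}-e_{qq}$. The vectors of type $(1,1)$ on
$\{p,q\}$ form the space $V_{pq}=\Span(e_{pq},e_{qp},h_{pq})$. Thus
$G_{pq}$ acts as $\SO(V_{pq})$, and trivially on $V_{pq}^\perp$. Let
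$p,q,r$ be the given indices, so that $V=V_{pq}+V_{qr}+V_{pr}$. Let
$\mathfrak g\subseteq\mathfrak{so}(V)=\bigwedge^2V$ be generated by
the Lie algebras of the three groups.

The group $G_{qr}$ fixes $e_{pq}$, and $h_{pq}$ has nonzero projection
on $V_{qr}$. Bracketing $e_{pq}\wedge h_{pq}$ repeatedly with
$\mathfrak{so}(V_{qr})$ shows that $e_{pq}\wedge
V_{qr}\subseteq\mathfrak g$. The same holds for $V_{pr}$. So
$\mathfrak g$ contains $e_{pq}\wedge V$, which generates
$\mathfrak{so}(V)$.

If finitely many elements generate the Lie algebra of a compact
connected Lie group, then the group is a product of a bounded number
of the corresponding one-parameter subgroups \cite{DA}. The action of
our three groups on $V$ does not depend on $m$, so here the bound is
absolute. Now apply Lemma~\ref{l:so3}.

(b) By (a), with $O(1)$ gates we can replace three entries of a
diagonal matrix by any three numbers having the same sum and the same
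sum of squares, while fixing every $e_{pq}$ with $p\ne q$. Start from
$h$. For $j=1,\dots,m-2$ in turn, apply this to the entries
$\xi_j,\xi_{m-1},\xi_m$ so as to make $\xi_j$ zero. This is possible
provided that
\[
(\xi_j+\xi_{m-1}+\xi_m)^2\le2(\xi_j^2+\xi_{m-1}^2+\xi_m^2).
\]
At step $j$ the entries $\xi_j,\dots,\xi_{m-2}$ are still positive and
the earlier ones vanish, so $\xi_{m-1}+\xi_m<0$. The left side is
therefore at most $\xi_j^2+(\xi_{m-1}+\xi_m)^2$, and the inequality
holds. We arrive at a multiple of $h_{m-1,m}$. An element of
$G_{m-1,m}$ sends it to $e_{m,m-1}$ and fixes $e_{m-1,m}$.
\end{proof}

\section{Plane rotations}\label{s:plane}\noindent
Throughout this section $W=W_n(a,b)$ is interior. For orthonormal
$x,y\in W$, let $R_{x,y}(\theta)$ be the rotation of their plane that
sends $x$ to $x\cos\theta+y\sin\theta$, extended by the identity on
the orthogonal complement.

Let $x$ be extremal with $\nu_p=2$ and $\nu_q=0$, and let $x^*$ be the
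extremal CSF with these two entries interchanged. We call $(x,x^*)$ a
\emph{basic pair}. Let $C$ prescribe the nonzero occupation numbers of
$x$ outside $\{p,q\}$. The operator
\begin{equation}\label{e:basic}
\Lambda_C(\exp\theta\tau_{pq})
\end{equation}
moves only those configurations that satisfy $C$ and have
$\{\nu_p,\nu_q\}=\{0,2\}$. These requirements locate all $N$
electrons. So the operators \eqref{e:basic} restrict on $W$ to the
rotations of the plane of $x$ and $x^*$. By Lemma~\ref{l:control} they
have length $O(N^2)$.

\begin{thm}\label{t:plane}
Let $x,y$ be distinct CSFs of $W$. Then $R_{x,y}(\theta)$ is the
restriction to $W$ of a conjugate of an operator \eqref{e:basic} by a
circuit of length $O(N^3)$. In particular,
$\ell(R_{x,y}(\theta))=O(N^3)$.
\end{thm}

\begin{proof}
We construct a graph on the CSFs, of diameter $O(N)$, such that the
ends of each edge are sent to a basic pair, up to signs, by a circuit
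of length $O(N^2)$. This is enough. Indeed, rotations in the plane of
an edge then have length $O(N^2)$. If $x=x_0,x_1,\dots,x_l=y$ is a
shortest path, then $R_{x,y}(\theta)$ is the conjugate of
$R_{x_0,x_1}(\theta)$ by
$R_{x_{l-1},x_l}(\frac\pi2)\cdots R_{x_1,x_2}(\frac\pi2)$.

First join two extremal CSFs if their configurations differ by a
transposition. If it interchanges a $0$ and a $2$, the pair is already
basic. Otherwise, as $W$ is interior, we can adjoin a third orbital to
obtain a set $I$ with occupation numbers $0,1,2$. Both CSFs have type
$(2,1)$ on $I$, and up to sign they differ by a gate on $I$. So they
have the form $e_{pq}\otimes t$ and $\pm e_{p'q'}\otimes t$, with the
same vector $t$ of the multiplicity space. By
Lemma~\ref{l:adjoint}(a), $O(1)$ gates fix $e_{pq}$ and send
$e_{p'q'}$ to $e_{qp}$, which produces a basic pair. Any two extremal
CSFs are joined by at most $N$ such edges, since the occupied orbitals
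can be put in place one at a time.

Next let $u$ be a CSF that is not extremal, with singly occupied
orbitals $p_1<p_2<\cdots$. At each of them the spin of the initial
segment rises or falls by $\frac12$, and it falls at least once. Let
the first fall be at $p_m$, so that $m\ge2$, and put
$I=\{p_1,\dots,p_m\}$. Then $u$ has type $(m-1,1)$ on $I$ and type
$(m-1,0)$ on $I\setminus\{p_m\}$. The latter sector is
one-dimensional, so the only vectors of $W_I(m-1,1)$ of that type are
the multiples of $h$. Hence $u=h\otimes t$ for some $t$ in the
multiplicity space. Set
\[
u'=e_{m-1,m}\otimes t,\qquad u''=e_{m,m-1}\otimes t .
\]
Both are CSFs. On $[j]$ with $j\ge p_m$ they have the same type as
$u$, because they lie in $\A_Iu$. If $j<p_m$, their unpaired electrons
in $[j]$ are among those in $p_1,\dots,p_{m-2}$. These have the
maximal total spin $(m-2)/2$, so the type on $[j]$ is again definite.

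By Lemma~\ref{l:adjoint}(b), a circuit on $I$ of length $O(N)$ sends
the pair $(u',u)$ to $(u',u'')$. Since $u''$ has two fewer unpaired
electrons than $u$, iteration shows that any CSF is sent to an
extremal one by a circuit of length $O(N^2)$ on its singly occupied
orbitals. Take such a circuit for $u'$. It does not involve $p_{m-1}$
or $p_m$, so it commutes with $\exp\frac\pi2\tau_{p_{m-1}p_m}$, which
sends $u'$ to $\pm u''$. It therefore sends $(u',u'')$ to a basic
pair, up to signs.

We join $u$ to $u'$. Every CSF is now within $N/2$ steps of an
extremal one, and the proof is complete.
\end{proof}

\begin{cor}\label{c:crude}
In every interior sector, $M(W)=O(N^3D)$ and $M^*(W)=O(N^3D^2)$.
\end{cor}

\begin{proof}
Use at most $2(D-1)$, respectively $\binom D2$, plane rotations.
\end{proof}

We shall also need to shorten a circuit on all sectors at once.

\begin{cor}\label{c:compress}
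Every circuit on a set of $k$ orbitals is equal, as an operator on
Fock space, to a circuit on that set of length $O(k^316^k)$.
\end{cor}

\begin{proof}
We may assume that $n=k$. We reduce the given operator to the identity
by multiplying it by gates. Deleting its $\tau$-gates leaves an
element of $\SO(k)$ with the same action on all sectors that are not
interior. So after $\binom k2$ gates the operator is trivial on those
sectors.

Now go through the interior sectors in order of nonincreasing spin. On
the current sector $W$, cancel the operator by $\binom D2$ plane
rotations, realized as in Theorem~\ref{t:plane}. In \eqref{e:basic},
however, let $C$ prescribe all $k-2$ occupation numbers outside
$\{p,q\}$. This does not change the action on $W$, and each rotation
still has length $O(k^3)$.

The operator \eqref{e:basic} now moves just two configurations of
$\F_k$. Each contains both a $0$ and a $2$, has sum $N$, and has
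exactly $2S$ entries equal to $1$. They occur in no sector treated
earlier, so this operator and its conjugates by circuits are trivial
on all those sectors. The total length is $O(k^3\sum D^2)$, summed
over the sectors, and $\sum D\le\dim\F_k=4^k$.
\end{proof}

\section{Fans}\label{s:fans}\noindent
We continue with an interior sector $W$. A \emph{fan} with
\emph{center} $z$ and \emph{spokes} $w_1,\dots,w_m$ is a product
\[
f=R_{z,w_m}(\theta_m)\cdots R_{z,w_1}(\theta_1),
\]
where $z,w_1,\dots,w_m$ are orthonormal. The obvious way to produce a
factor is to move $w_i$ to a CSF, rotate, and move back. The return
trips would double the length. The next lemma merges them into a
single correction.

\begin{lem}\label{l:frame}
Let $\Gamma$ be a subgroup of $\SO(W)$ that fixes $z$ and stabilizes
subspaces $B_1,\dots,B_m$ of $z^\perp$. Let $e_i\in B_i$ be unit
vectors. Suppose that every unit vector of $B_i$ is sent to $e_i$ by
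an element of $\Gamma$ of length at most $l_i$, and that
$\ell(R_{z,e_i}(\theta))\le H$ for all $i$ and $\theta$. Then for
every fan $f$ with center $z$ and spokes $w_i\in B_i$ there is
$\gamma\in\Gamma$ such that
\[
\ell(\gamma f)\le\textstyle\sum_i(l_i+H).
\]
\end{lem}

\begin{proof}
Put $\gamma_0=1$. Given $\gamma_{i-1}\in\Gamma$, choose $g_i\in\Gamma$
of length at most $l_i$ sending $\gamma_{i-1}w_i\in B_i$ to $e_i$, and
put $\gamma_i=g_i\gamma_{i-1}$. Then
\[
\gamma_i\,R_{z,w_i}(\theta_i)\,\gamma_{i-1}^{-1}
=R_{z,e_i}(\theta_i)\,g_i .
\]
The product of the left sides telescopes to $\gamma_mf$.
\end{proof}

A \emph{scheme} for $W$ consists of disjoint nonempty sets of CSFs,
called \emph{cells}, a partition of the set of cells into
\emph{families}, and numbers $F,H\ge1$, subject to two conditions:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Every rotation in the plane of two CSFs has length at most $H$.
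\item For each family there is a CSF $z$, lying in none of its cells,
  such that every fan with center $z$ and with spokes in the spans of
  distinct cells $P_1,\dots,P_m$ of the family has length at most
  $F+\sum_i(|P_i|+H)$.
\end{enumerate}
If there are $J$ families, $K$ cells, and $L$ CSFs lying in no cell,
the \emph{excess} of the scheme is
\begin{equation}\label{e:excess}
\eta:=H(K+L)+JF+\max_P|P| .
\end{equation}

\begin{prop}\label{p:scheme}
If $W$ has a scheme of excess $\eta$, then
\[
M(W)\le D+O(\eta),\qquad M^*(W)\le\tbinom D2+O(D\eta).
\]
\end{prop}

\begin{proof}
Regard each of the $L$ leftover CSFs as a further cell, to be handled
by condition (i). Fix any CSF $z_0$ and delete it from its cell,
discarding that cell if it becomes empty. In condition (ii) we may now
take the center to be $z_0$, at an extra cost of $2H$. Indeed, if
$z\ne z_0$ we conjugate by $R_{z,z_0}(\frac\pi2)$, which fixes all the
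spokes.

Let $u,v$ be unit vectors, with components $u_P,v_P$ in the span of
each cell $P$. Choose a unit vector $w_P$ in that span such that
$v_P-u_P\in\R w_P$. Put $\alpha_P=\langle u,w_P\rangle$ and
$\beta_P=\langle v,w_P\rangle$. Starting from $u$, we treat each cell
once, using a rotation $R_{z_0,w_P}$ to change $\alpha_P$ into
$\beta_P$. This changes $u_P$ into $v_P$ and affects no other cell. If
$\rho$ is the current coefficient of $z_0$, the step is possible
whenever
\begin{equation}\label{e:mass}
\rho^2\ge\beta_P^2-\alpha_P^2 ,
\end{equation}
and the sign of the new coefficient of $z_0$ is at our disposal.

Treat first the cells with $|\beta_P|\le|\alpha_P|$, for which
\eqref{e:mass} is automatic. From then on, comparing the norm of the
current vector with that of $v$ gives
\[
\rho^2=\langle v,z_0\rangle^2+
\textstyle\sum_{Q\text{ untreated}}(\beta_Q^2-\alpha_Q^2).
\]
All terms are nonnegative, so \eqref{e:mass} holds for the remaining
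cells in any order. With the right sign at the last step, we arrive at
$v$. In each of the two phases we take the cells family by family.
Each family then contributes at most two fans, and the total length is
at most
\[
D+H(K+L)+2J(F+2H)=D+O(\eta).
\]

For the second bound, list the CSFs as $x_1,\dots,x_D$ so that
$x_D=z_0$ and each cell is an interval. Suppose that $g\in\SO(W)$
fixes $x_1,\dots,x_{j-1}$, where $j<D$. Delete these from their cells,
and apply the above procedure inside $\Span(x_j,\dots,x_D)$ to
$u=gx_j$ and $v=x_j$. We obtain $f$ such that $fg$ fixes
$x_1,\dots,x_j$. The cells still in use have total original size at
most $D-j+1+\max|P|$, so $\ell(f)\le D-j+O(\eta)$. An element of
$\SO(W)$ that fixes $x_1,\dots,x_{D-1}$ is the identity. Summing over
$j$ gives the result.
\end{proof}

\section{Dilute sectors}\label{s:dilute}\noindent
When electrons are scarce, the first of them usually has a long
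interval of orbitals to itself. Moving it within that interval gives a
cell.

\begin{thm}\label{t:dilute}
If $W$ is interior and $N\le n^{1/8}$, then
\[
M(W)\le\bigl(1+O(N^4/\sqrt n)\bigr)D,\qquad
M^*(W)\le\bigl(1+O(N^4/\sqrt n)\bigr)\tbinom D2 .
\]
\end{thm}

\begin{proof}
As $N\ge2$, we have $n\ge256$. Put $k=\lceil\sqrt n/N\rceil$, so that
$k\ge2$ and $2k+N\le n$. Divide $[n]$ into intervals of lengths
between $k$ and $2k$. For such an interval $Z$, apply \eqref{e:branch}
at $l=\max Z$. The sector $W_l(1,0)$ is the natural module $\R^l$. For
each tail $t\in\T_{(1,0)}$ we form the cell
\[
\{x_{p\uparrow}\otimes t\mid p\in Z\},
\]
and these cells make up the family of $Z$. Together they consist of
the CSFs for which $Z$ is the first nonempty interval and contains
exactly one electron. Thus all cells are disjoint.

Take for the center an extremal CSF in which $Z$ is empty; one exists
because $n-a\ge2k$. Let $\Gamma$ be the image in $\SO(W)$ of the group
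of orbital rotations of $Z$. It fixes the center, and acts on the span
of each cell of the family by the natural representation. So
Lemma~\ref{l:frame} applies with $l_i=|Z|-1$, and with $H=O(N^3)$ by
Theorem~\ref{t:plane}. Every $\gamma\in\Gamma$ has length at most
$2k^2$. We have therefore constructed a scheme with $F=2k^2$.

Here $J\le n/k$ and $K\le D/k$. A leftover CSF has at least two
electrons in some interval, so $L=O(N^2kD/n)$ by
Lemma~\ref{l:collide}. Hence
\[
\eta=O\bigl(N^3D/k+N^5kD/n+nk\bigr).
\]
By \eqref{e:ratio}, $D\ge\Delta/N\ge n^2/N$. Thus $\eta=O(N^4D/\sqrt
n)$, and Proposition~\ref{p:scheme} applies.
\end{proof}

\section{Dense sectors}\label{s:dense}\noindent
When $N$ is comparable to $n$, the cells just used are both too rare
and too small. We replace them by cells of size about $N^4$. These
will be handled in a space with only eight electrons, where plane
rotations have bounded length.

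\begin{lem}\label{l:work}
Let $m\ge2$ and let $Z_0$ be a set of $4m+1$ orbitals. There is a
subspace $U\subseteq W_{Z_0}(4,4)$ of dimension $m^4+1$, containing an
extremal CSF $e$, such that every unit vector of $U$ is sent to $e$ by
a circuit on $Z_0$ that stabilizes $U$ and has length at most
$m^4+O(m^3)$.
\end{lem}

\begin{proof}
Write $Z_0=\{y_0\}\sqcup Y_1\sqcup\dots\sqcup Y_4$ with $|Y_i|=m$. For
$p\in\{y_0\}\cup Y_1$ and $y\in Y_2\times Y_3\times Y_4$, let $[p,y]$
be the extremal CSF in which $p$ and the three entries of $y$ are
doubly occupied. Let $B_y$ be the span of the $[p,y]$ with $p\in Y_1$.
Take for $e$ any one of the vectors $[y_0,y]$, and put $U=\R
e\oplus\bigoplus_yB_y$.

The gates $\exp\theta\tau_{pq}$ with $p,q\in Y_1$ fix $e$ and act on
each $B_y$ as its coordinate plane rotations. Let $\Gamma$ be the
group they generate. Given a unit vector $u\in U$, we can transfer its
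components in the $B_y$ to $e$ one after another. So $fu=e$ for a fan
$f$ with center $e$ and one spoke in each $B_y$. Apply
Lemma~\ref{l:frame} in $W_{Z_0}(4,4)$, with $l_i=m-1$, and with
$H=O(1)$ by Theorem~\ref{t:plane}. The resulting operator $\gamma f$
sends $u$ to $e$, stabilizes $U$, and has length at most
$m^3(m+O(1))$.
\end{proof}

From now on we fix $0<\varepsilon\le\frac12$, and implied constants
may depend on $\varepsilon$.

\begin{thm}\label{t:dense}
If $0<N\le n$ and $b\ge\varepsilon N$, then
\[
M(W)\le\bigl(1+O(1/N)\bigr)D,\qquad
M^*(W)\le\bigl(1+O(1/N)\bigr)\tbinom D2 .
\]
\end{thm}

\begin{proof}
The hypotheses imply that $W$ is interior. By Corollary~\ref{c:crude},
we may assume that $N$ is large in terms of $\varepsilon$. Put
$k=\lfloor\varepsilon n/10\rfloor$ and $c=\varepsilon^4/60$, and
decompose $W$ as in \eqref{e:branch}. Write $D_\lambda=\dim
W_k(\lambda)$. Call a type $\lambda=(a',b')$ that occurs there
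\emph{typical} if
\begin{equation}\label{e:typical}
|a'-ak/n|\le\varepsilon ak/n,\qquad |b'-bk/n|\le\varepsilon bk/n .
\end{equation}
By Lemma~\ref{l:typical}, all but $4Ne^{-cN}D$ of the CSFs have
typical type on $[k]$, and a typical $\lambda$ satisfies
\begin{equation}\label{e:sizes}
b'\ge cN,\qquad k-a'\ge cN,\qquad 2^{cN}\le D_\lambda\le\Delta^{1/5}.
\end{equation}
Let $m$ be the largest integer with $4m+1\le cN$, and fix a set
$Z_0\subseteq[k]$ of $4m+1$ orbitals. Since $n\ge2b$, we have
\begin{equation}\label{e:big}
\Delta\ge\tbinom nb\ge2^{\varepsilon N},
\qquad\text{and so}\qquad 16^{|Z_0|}\le\Delta^{2/5}.
\end{equation}

For each typical $\lambda$, divide the CSFs of $W_k(\lambda)$
arbitrarily into sets of size $m^4$, leaving fewer than $m^4$ over.
Each such set $P$ gives a family, whose cells are the sets $P\otimes
t$ for $t\in\T_\lambda$. We claim that this is a scheme with
\[
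H=O(N^3),\qquad F=O(N^3\Delta^{2/5}).
\]
Condition (i) is Theorem~\ref{t:plane}. To check (ii), fix $\lambda$
and $P$.

As $k-a'\ge|Z_0|$, there is an extremal CSF $z\in W_k(\lambda)$ in
which $Z_0$ is empty. Every circuit on $Z_0$ fixes $z$. As $b'\ge4$,
we may remove four electron pairs from the monomial $z$. Right
multiplication by what remains embeds $W_{Z_0}(4,4)$ isometrically in
$W_k(\lambda)$. This embedding commutes with $\A_{Z_0}$ and takes
extremal CSFs to extremal CSFs. We use it to place the space $U$ and
the vector $e$ of Lemma~\ref{l:work} inside $W_k(\lambda)$, where
$U\perp z$.

Choose a CSF $z'\notin P$ of $W_k(\lambda)$ and a tail
$t_0\in\T_\lambda$, and take $z'\otimes t_0$ as the center of the
family. Some orthogonal transformation of $W_k(\lambda)$ sends $z'$ to
$z$ and maps $P$ into $U$. Negating the image of one member of $P$ if
necessary, we may assume that its determinant is $1$. The sector
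$W_k(\lambda)$ is interior by \eqref{e:sizes}. So by
Corollary~\ref{c:crude} the transformation is induced by a circuit $g$
on $[k]$ of length
\[
O(N^3D_\lambda^2)=O(N^3\Delta^{2/5}).
\]

Let $f$ be a fan with center $z'\otimes t_0$ and with spokes in the
spans of distinct cells $P\otimes t_i$. Then $gfg^{-1}$ is a fan with
center $z\otimes t_0$ and spokes in the spaces $U\otimes t_i$,
whatever $g$ may do on the other summands of \eqref{e:branch}. Let
$\Gamma$ consist of the restrictions to $W$ of the circuits on $Z_0$
that stabilize $U$. It fixes $z\otimes t_0$ and stabilizes each
$U\otimes t_i$. The vectors $z\otimes t_0$ and $e\otimes t_i$ are
CSFs. By Lemmas~\ref{l:frame} and~\ref{l:work} and
Theorem~\ref{t:plane}, there is $\gamma\in\Gamma$ with
\[
\ell(\gamma gfg^{-1})\le\textstyle\sum_i\bigl(m^4+O(N^3)\bigr).
\]
However long a product $\gamma$ may be, it involves only the orbitals
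in $Z_0$. So $\ell(\gamma)=O(N^3\Delta^{2/5})$ by
Corollary~\ref{c:compress} and \eqref{e:big}. Since
\[
\ell(f)\le\ell(\gamma gfg^{-1})+\ell(\gamma)+2\ell(g),
\]
the claim follows.

It remains to estimate the excess \eqref{e:excess}. There are at most
$D/m^4$ cells, so $HK=O(D/N)$. By \eqref{e:sizes},
\[
L\le\bigl(4Ne^{-cN}+m^42^{-cN}\bigr)D .
\]
At most $(a+1)(b+1)\le N^2$ types occur, so $J\le N^2\Delta^{1/5}$.
Using \eqref{e:big} and the bound $\Delta\le ND$ from \eqref{e:ratio},
we get
\[
JF=O(N^5\Delta^{3/5})=O\bigl(N^62^{-2\varepsilon N/5}D\bigr).
\]
Finally, each cell has size $m^4\le N^52^{-\varepsilon N}D$. Thus
$\eta=O(D/N)$, and Proposition~\ref{p:scheme} applies.
\end{proof}

\section{Optimal length in $W_n(a,b)$}\label{s:main}\noindent
The two ranges overlap, and together they give the result announced in
the introduction. Recall that $N_*=\min(N,2n-N)$.

\begin{thm}\label{t:main}
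For every $0<\varepsilon\le\frac12$ there is a constant
$C_\varepsilon$ with the following property. Let $W$ be a sector on
$n$ orbitals, of dimension $D$, with $N_*>0$ and
$S\le(\frac12-\varepsilon)N_*$. Put
$\delta=C_\varepsilon\min(n^{-1/10},N_*^{-1})$. Then
\[
D-1\le M(W)\le(1+\delta)D,\qquad
\tbinom D2\le M^*(W)\le(1+\delta)\tbinom D2 .
\]
\end{thm}

\begin{proof}
The lower bounds are \eqref{e:lower}. By particle--hole symmetry we
may assume that $N=N_*\le n$. Then $b=N/2-S\ge\varepsilon N$, and $W$
is interior. If $N\ge n^{1/10}$, use Theorem~\ref{t:dense}. Otherwise
use Theorem~\ref{t:dilute}, noting that $N^4/\sqrt n\le n^{-1/10}$.
\end{proof}

\begin{cor}\label{c:det}
For such a sector, if $n$ is sufficiently large in terms of
$\varepsilon$, then $M(W)\le\Delta-1$, where $\Delta$ is the number of
Slater determinants with $N$ electrons and spin projection $S$.
\end{cor}

\begin{proof}
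Again we may assume that $N\le n$. Then $b/(a+1)\ge
b/N\ge\varepsilon$ and $(n-a)/(n-b+1)\ge(n-a)/n\ge\varepsilon$. So
$D\le(1-\varepsilon^2)\Delta$ by \eqref{e:ratio}. It follows that
$M(W)<\Delta$ as soon as $\delta\le\varepsilon^2$.
\end{proof}

\begin{rmk}
(i) An interior sector has $N_*\ge2S+2$, so it satisfies the
hypothesis of Theorem~\ref{t:main} with $\varepsilon=1/(2S+2)$. For
singlets, doublets, triplets, or any other fixed spin, the theorem
therefore holds uniformly over all interior sectors.

(ii) The sequence of gates depends on the vectors or the operator to
be produced, and any two orbitals may be coupled. This is the setting
of \cite{BMTW}. We make no claim about the leading constant for the
fixed nearest-neighbor layouts of \cite{AWGP,Burton}. The constants
$C_\varepsilon$ supplied by the proof are large.

(iii) Two questions remain. One is whether $M(W)=D-1$ exactly. The
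other concerns the nearly polarized interior sectors, where
$2S/N_*\to1$. Theorem~\ref{t:dilute} gives the leading constant $1$
for these when $N_*=o(n^{1/8})$, but in general we have only the bound
$O(N_*^3D)$ from Corollary~\ref{c:crude}.
\end{rmk}

\appendix
\section{Counting configuration state functions}\label{a:count}
\noindent
Here we prove the two estimates used in Sections~\ref{s:dilute}
and~\ref{s:dense}. Let $W=W_n(a,b)$ be interior.

\begin{lem}\label{l:collide}
Let $[n]$ be divided into intervals of length at most $2k$. The number
of CSFs having two or more electrons in some interval is $O(N^2kD/n)$.
\end{lem}

\begin{proof}
Choose a CSF uniformly at random. The number of CSFs with
configuration $\nu$ is the dimension of a weight space, so the law of
$\nu$ is invariant under permutations of the orbitals. At most $N$
orbitals are occupied. The probability that two of them lie in one
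interval is therefore at most $\binom N2\,2k/(n-1)$. The CSFs with
$\nu_1=2$ correspond to the CSFs of $W_{n-1}(a-1,b-1)$. By
\eqref{e:dim}, the probability that some orbital is doubly occupied is
at most
\[
\frac{n\dim W_{n-1}(a-1,b-1)}{D}=\frac{(a+1)b}{n+1}\le\frac{N^2}{n}.
\qedhere
\]
\end{proof}

\begin{lem}\label{l:typical}
Suppose that $N\le n$, $b\ge\varepsilon N$, and $N$ is large in terms
of $\varepsilon$. Put $k=\lfloor\varepsilon n/10\rfloor$ and
$c=\varepsilon^4/60$. Then:
\begin{enumerate}
\item At most $4Ne^{-cN}D$ CSFs have a type on $[k]$ that violates
  \eqref{e:typical}.
\item Every typical type satisfies \eqref{e:sizes}.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\varepsilon/20\le k/n\le\varepsilon/10$ and $\varepsilon N\le
b\le a\le(1-\varepsilon)n$.

(a) A CSF is determined by the sets $A,B\subseteq[n]$ of steps at
which $a_j$ and $b_j$ grow. These have sizes $a$ and $b$, and the type
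on $[k]$ is $(|A\cap[k]|,|B\cap[k]|)$. Choose $(A,B)$ uniformly among
all $\Delta$ pairs of subsets of these sizes. The two intersection
sizes are hypergeometric, with means $ak/n\ge
bk/n\ge\varepsilon^2N/20$. A hypergeometric variable of mean $\mu$
differs from $\mu$ by more than $\varepsilon\mu$ with probability at
most $2\exp(-\varepsilon^2\mu/3)$; see
\cite[Cor.~2.3 and Thm.~2.10]{JLR}. So at most $4e^{-cN}\Delta$ pairs
violate \eqref{e:typical}, and $\Delta\le ND$ by \eqref{e:ratio}.

(b) From \eqref{e:typical},
\[
b'\ge\frac{bk}{2n}\ge\frac{\varepsilon^2N}{40},\qquad
k-a'\ge k-(1+\varepsilon)(1-\varepsilon)k\ge\frac{\varepsilon^3N}{20},
\]
and both are at least $cN$. Counting only the extremal CSFs with a
fixed set of singly occupied orbitals gives
\[
D_\lambda\ge\binom{b'+k-a'}{b'}\ge2^{\min(b',\,k-a')}\ge2^{cN}.
\]
Also $0\le a-5a'\le n-5k$, so that
\[
\binom k{a'}^5\le\binom{5k}{5a'}\binom{n-5k}{a-5a'}\le\binom na .
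\]
The same holds with $b',b$ in place of $a',a$. Hence
$D_\lambda\le\binom k{a'}\binom k{b'}\le\Delta^{1/5}$.
\end{proof}

\end{document}
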